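\documentclass[a4paper,11pt]{article}

\usepackage[top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sa}{\mathfrak{a}}
\newcommand{\sep}[2]{\langle #1, #2 \rangle}
\newcommand{\Sper}[1]{\textrm{Sper}\, #1}

\title{On the Pierce-Birkhoff Conjecture in Dimension Three up to Polynomial Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We will prove that, over any real closed field $R$, the Pierce-Birkhoff Conjecture in three variables is true up to a polynomial homeomorphism: for every piecewise polynomial function $t$ on $R^3$, there is a polynomial map $\Phi\colon R^3\to R^3$ which is a homeomorphism and for which $t\circ\Phi$ is a finite supremum of finite infima of polynomials. No condition is imposed on $t$ or on its pieces. We deduce the corresponding form of the Connectedness Conjecture and an analogous theorem for all non-singular affine threefolds.
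\end{abstract}

\section{Introduction}

Throughout, $R$ is a real closed field. The following problem goes back to G.~Birkhoff and R.~S.~Pierce \cite{BP}, and in this form to M.~Henriksen and J.~R.~Isbell \cite{HI}. It is called the \textbf{Pierce-Birkhoff Conjecture}.

\begin{conjecture}{(Pierce, Birkhoff)}
Every piecewise polynomial function on $R^n$ is sup-inf-definable.
\end{conjecture}

The two terms have the following meaning.

\begin{definition}\label{pw}
Let $W$ be an affine real algebraic variety over $R$ with coordinate ring $\mathcal P(W)$. A function $t\colon W\to R$ is \textbf{piecewise polynomial} if $W$ is covered by finitely many closed semialgebraic sets $U_i$, on each of which $t$ agrees with some $t_i\in\mathcal P(W)$. We call the elements $t_i-t_j$ the \textbf{jumps} of $t$. The function $t$ is \textbf{sup-inf-definable} if $t=\sup_i\inf_j h_{ij}$ for finitely many $h_{ij}\in\mathcal P(W)$.
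\end{definition}

In 1984, L.~Mah\'e settled the case $n=2$ (see \cite{Mah1}). In 1989, J.~J.~Madden turned the conjecture into a question about pairs of points of the real spectrum and their separating ideals \cite{Mad}. This led F.~Lucas, Madden, D.~Schaub and M.~Spivakovsky to the Connectedness Conjecture \cite{LMSS1}, by means of which S.~Wagner extended Mah\'e's theorem to non-singular affine surfaces \cite{Wag}. Regular two-dimensional rings were treated in \cite{LMSS2}. For $n=3$, Mah\'e obtained in 2007 representations which involve a denominator or which are valid outside finitely many small balls \cite{Mah2}. Lucas, Schaub and Spivakovsky dealt with separating ideals of height at most two, and with pairs of ``complexity'' at most one in dimension three \cite{LSS}. In 2025, Z.~Lai and L.-H.~Lim proved the conjecture for partitions by hyperplanes \cite{LL}. In 2026, together with J.~Ren, they disproved it in general \cite{LLR}. Their example has $n=30$, and they report formally verified examples down to $n=5$.

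In the present paper, we show that every piecewise polynomial function on $R^3$ becomes sup-inf-definable after composition with a homeomorphism of $R^3$ of the form
\[ \Phi(x,y,z)=\big(p(x),\,F(x,y),\,F(x,z)\big), \]
where $p$ and $F$ are polynomials (Theorem \ref{main}). The representation is valid on all of $R^3$ and has no denominator, and the boundaries of the pieces may have arbitrary singularities. Thus every such function is, as a function on a topological space, a supremum of infima of polynomials on $R^3$, and the original coordinates remain polynomials. We then pass to arbitrary non-singular affine threefolds (Theorem \ref{smooth}). We do not prove that $\Phi$ can be taken to be the identity, so the conjecture itself is not decided here for $n=3$.

Mah\'e's method takes care of every pair of points that is not separated by a branch $y=c(x)$ of a certain plane curve. For the other pairs, the function $y-c(x)$ would do, but it is not a polynomial. A polynomial homeomorphism of the $x$-axis cannot repair this, since it removes only ramification of odd order. We therefore enclose each branch between two critical values of an increasing polynomial $F(x,\cdot)$. Such an $F$ exists because the map which sends it to its critical values has odd degree.

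Sections 2 to 4 review what we need from the work of Madden and Mah\'e, with proofs. For standard facts of real algebraic geometry, we refer to \cite{BCR}.

\section{Separating Ideals}

The results of this section are due to Madden \cite{Mad} (see also \cite{Wag}, Section 3). Let $B$ be a commutative ring with $1$.

\begin{definition}
The \textbf{separating ideal} $\sep{\alpha}{\beta}$ of $\alpha,\beta\in\Sper{B}$ is the ideal generated by the elements $h\in B$ with $h(\alpha)\ge0$ and $h(\beta)\le0$.
\end{definition}

This ideal is symmetric in $\alpha$ and $\beta$, and it contains every element which vanishes at one of them.

\begin{lemma}\label{convex}
Let $h\in\sep{\alpha}{\beta}$.
\begin{enumerate}
\item[a)] There is an $H\in B$ with $H(\alpha)\ge|h(\alpha)|$ and $H(\beta)\le0$.
\item[b)] If $|g(\alpha)|\le|h(\alpha)|$ or $|g(\beta)|\le|h(\beta)|$, then $g\in\sep{\alpha}{\beta}$.
\item[c)] If $\sep{\alpha}{\beta}\ne B$, then $|h(\alpha)|<1$ and $|h(\beta)|<1$.
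\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=\sum k_ih_i$ with $h_i(\alpha)\ge0$ and $h_i(\beta)\le0$. Then $H:=\sum(1+k_i^2)h_i$ satisfies a). Suppose $|g(\alpha)|\le|h(\alpha)|$. Both $H+g$ and $H-g$ are non-negative at $\alpha$, and one of them is non-positive at $\beta$. That one and $H$ lie in $\sep{\alpha}{\beta}$, and hence so does $g$. By symmetry, b) follows. For c), take $g=1$.
\end{proof}

We refer to b) as \textbf{convexity}. Now let $B=\mathcal P(W)$, and let $t$ be piecewise polynomial on $W$. We denote by $\widetilde S$ the constructible subset of $\Sper{B}$ belonging to a semialgebraic set $S$, and we put $t_\alpha:=t_i$ for any $i$ with $\alpha\in\widetilde U_i$. Different choices agree at $\alpha$, so they are congruent modulo every $\sep{\alpha}{\beta}$.

\begin{theorem}{(Madden)}\label{madden}
If $t_\alpha-t_\beta\in\sep{\alpha}{\beta}$ for all $\alpha,\beta\in\Sper{B}$, then $t$ is sup-inf-definable.
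\end{theorem}

\begin{proof}
Given $\alpha$ and $\beta$, apply Lemma \ref{convex}~a) to $t_\alpha-t_\beta$. Then $h:=t_\beta+H$ satisfies $h(\alpha)\ge t(\alpha)$ and $h(\beta)\le t(\beta)$. For fixed $h$, these are constructible conditions on $\alpha$ and on $\beta$. By compactness, a finite set $\mathcal H\subset B$ provides such an $h$ for every pair. For $w\in W$, let $\mathcal H_w$ consist of the $h\in\mathcal H$ with $h(w)\ge t(w)$. The function $\inf\mathcal H_w$ is at most $t$ everywhere and equals $t$ at $w$. So $t$ is the supremum of these finitely many functions.
\end{proof}

From now on, $A:=R[X,Y,Z]$, and $L$ denotes a real closed extension of $R$.

\begin{remark}\label{points}
Every $a=(a_1,a_2,a_3)\in L^3$ defines a point of $\Sper{A}$, and we write $\sep{a}{b}$ and $t_a$ accordingly. Since real closed fields can be amalgamated, any two points of $\Sper{A}$ are defined by some $a,b\in L^3$ for a common $L$. If they induce the same point of $\Sper{R[X]}$, we can amalgamate over the real closure of its residue field and obtain $a_1=b_1$. If they do not, some element of $R$ lies between $a_1$ and $b_1$. Here and below, ``between'' includes the endpoints.
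\end{remark}

\section{Connectedness}

The link between Theorem \ref{madden} and connected sets is the following observation from \cite{LMSS1}.

\begin{lemma}\label{chain}
Let $C$ be a semialgebraically connected set, defined over $R$ or over $L$, which meets $U_i$ and $U_j$. Then $t_i-t_j$ is a sum of jumps each of which has a zero on $C$.
\end{lemma}

\begin{proof}
The closed sets $U_k\cap C$ cover $C$. So $U_i\cap C$ and $U_j\cap C$ are joined by a chain of these sets in which consecutive members meet, and $t_k-t_l$ vanishes on $U_k\cap U_l$.
\end{proof}

We will mostly take for $C$ the segment $[a,b]$ joining two points of $L^3$. Let $\|\cdot\|$ be the maximum norm.

\begin{lemma}\label{taylor}
For every $g\in A$, there is a $k\in A$ with the following property. Let $a,b\in L^3$ with $\delta:=\|a-b\|\le1$, and suppose that $g$ has a zero on $[a,b]$. Then
\begin{enumerate}
\item[a)] $|g(a)|\le k(a)\,\delta$,
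\item[b)] $|g(a)|\le k(a)\,\delta^2$ if $g(a)g(b)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(s):=g(a+s(b-a))$. If $k$ is a sufficiently large constant multiple of a power of $1+X^2+Y^2+Z^2$, then $|\varphi'|\le k(a)\delta$ and $|\varphi''|\le k(a)\delta^2$ on $[0,1]$. This gives a). For b), assume $g(a),g(b)>0$. Then $\varphi$ attains its minimum at an interior point $s_0$, where $\varphi(s_0)\le0$ and $\varphi'(s_0)=0$. Taylor's formula at $s_0$ gives the bound.
\end{proof}

\section{The One-Dimensional Case}

Fix one of the three variables, say $Z$. For $g\in A$ of degree $d\ge1$ in $Z$, let $\partial g$ be its derivative with respect to $Z$, and let
\[ g^*:=d\,g-Z\,\partial g. \]
Both $\partial g$ and $g^*$ have degree less than $d$ in $Z$. We call a subset of $A$ \textbf{$Z$-stable} if it is closed under these two operations. This way of lowering the degree is Mah\'e's \cite{Mah1}. The next two statements adapt his argument to separating ideals.

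\begin{lemma}\label{line}
Let $\mathcal F\subset A$ be $Z$-stable, and let $a,b,b'\in L^3$. Suppose that $a$ and $b'$ differ at most in the $Z$-coordinate, and that every element of $\mathcal F$ has the same sign at $b'$ as at $b$. Then every $g\in\mathcal F$ which has a zero on $[a,b']$ belongs to $\sep{a}{b}$.
\end{lemma}

\begin{proof}
We use induction on the degree $d$ of $g$ in $Z$. If $g(a)g(b')\le0$, then $g(a)g(b)\le0$, and we are done. This covers all $g$ which do not involve $Z$.

Otherwise, say, $g(a),g(b')>0$. At a minimum $c$ of $g$ on the segment, we have $g(c)\le0$ and $\partial g(c)=0$. Hence $\partial g\in\sep{a}{b}$ by induction, and $g^*(c)\le0$. If $g^*(a)\ge0$, then $g^*$ has a zero on the segment. By induction, it lies in $\sep{a}{b}$, and so does $d\,g=g^*+Z\partial g$. If $g^*(a)<0$, then $0<d\,g(a)<(Z\partial g)(a)$, and convexity applies.
\end{proof}

\begin{corollary}\label{plane}
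Let $a,b\in L^3$ with $a_1=b_1=x$, and let $g\in R[X,Y]$. If $g(x,Y)$ has a zero between $a_2$ and $b_2$, then $g\in\sep{a}{b}$.
\end{corollary}

\begin{proof}
Apply the lemma to the variable $Y$, the set $\mathcal F=R[X,Y]$ and the point $b'=(x,b_2,a_3)$.
\end{proof}

\begin{proposition}\label{curve}
Given finitely many piecewise polynomial functions on $R^3$, there is a non-constant square-free polynomial $P\in R[X,Y]$, with no non-constant factor in $R[X]$, which has the following property. Let $a,b\in L^3$ with $a_1=b_1=x$. Suppose that $P(x,Y)$ has no zero between $a_2$ and $b_2$, or that it has no zero between $a_3$ and $b_3$. Then $t_a-t_b\in\sep{a}{b}$ for each of the given functions $t$.
\end{proposition}

\begin{proof}
Since we may take least common multiples, it suffices to treat one function $t$ and the first of the two alternatives.

The smallest $Z$-stable set $\mathcal F$ containing the jumps of $t$ is finite. Partition $R^3$ according to the signs of the elements of $\mathcal F$ and to membership in the sets $U_i$. The projections of the parts to the $(X,Y)$-plane are described by sign conditions on finitely many irreducible polynomials, among which we include $Y$. Let $P$ be the product of those which involve $Y$, each taken once up to a constant factor.

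If $P(x,Y)$ has no zero between $a_2$ and $b_2$, then all these polynomials have the same sign at $(x,a_2)$ as at $(x,b_2)$. So the part containing $b$ also contains a point $b'=(x,a_2,z)$. By Lemma \ref{chain}, $t_a-t_b$ is a sum of jumps which have a zero on $[a,b']$. By Lemma \ref{line}, these belong to $\sep{a}{b}$.
\end{proof}

\section{Critical Values and Polynomial Homeomorphisms}

For a monic polynomial $Q$ in a variable $S$, we put
\[ I_Q(S):=\int_0^SQ(s)^2\,ds. \]
Over a real closed field, $I_Q$ is a strictly increasing bijection, and its critical points are the roots of $Q$. The map which assigns to a polynomial its critical values is known as the Lyashko-Looijenga map, and computing its degree from its weights is classical (see \cite{Loo}). The point of the next lemma is that, for the polynomials $I_Q$, this degree is odd.

\begin{lemma}\label{odd}
Let $E\in R[[T]][Y]$ be monic of degree $d\ge1$. Then there are an odd number $N$ and a monic $Q\in R[[T^{1/N}]][S]$ of degree $d$ such that
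\[ E=\prod_{i=1}^d\big(Y-I_Q(\sigma_i)\big), \]
where $\sigma_1,\ldots,\sigma_d$ are the roots of $Q$ in an algebraic closure.
\end{lemma}

\begin{proof}
First, let $Q=S^d+q_1S^{d-1}+\cdots+q_d$ have indeterminate coefficients, and give $q_j$ the weight $j$. Then
\[ \prod_{i=1}^d\big(Y-I_Q(\sigma_i)\big)=Y^d+\lambda_1Y^{d-1}+\cdots+\lambda_d, \]
where $\lambda_j\in R[q_1,\ldots,q_d]$ is homogeneous of weight $j(2d+1)$.

We claim that the origin is the only common zero of the $\lambda_j$ over $R(\sqrt{-1})$. At such a zero, let $Q$ have $r$ distinct roots, with multiplicities $m_1,\ldots,m_r$. They are roots of $I_Q$ with multiplicities $2m_i+1$. Since $I_Q$ has degree $2d+1$, we get $2d+r\le2d+1$. So $r=1$ and $I_Q=(S-\sigma)^{2d+1}/(2d+1)$ for some $\sigma$. Now $I_Q(0)=0$ gives $\sigma=0$, as claimed.

Thus the $\lambda_j$ form a homogeneous system of parameters, and $R[q_1,\ldots,q_d]$ is a finite free module over the polynomial ring $R[\lambda_1,\ldots,\lambda_d]$. Comparing Hilbert series, we see that its rank is $(2d+1)^d$. Specializing the $\lambda_j$ to the coefficients of $E$, we obtain an $R((T))$-algebra of odd dimension. One of its residue fields has odd degree $N$ over $R((T))$.

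As $R$ has no proper extension of odd degree, this field is totally ramified. As every unit of its valuation ring is an $N$-th power, it is isomorphic to $R((T^{1/N}))$. The images of the $q_j$ are integral over $R[[T]]$, so they lie in $R[[T^{1/N}]]$.
\end{proof}

An element of $L$ is called \textbf{bounded} if its absolute value is less than some element of $R$, and \textbf{infinitesimal} if it is less than every positive element of $R$.

\begin{proposition}\label{guards}
Let $P\in R[X,Y]$ and $\Delta\in R[X]$ be non-zero. There are a strictly increasing $p\in R[X]$ and a polynomial $Q\in R[X][S]$, monic of positive degree in $S$, such that $F(X,S):=I_Q(S)$ has the following property.

Let $x_0\in R$ with $\Delta(p(x_0))=0$, and let $x\in L$ be such that $x-x_0$ is infinitesimal and non-zero. Put $D:=|\Delta(p(x))|$, and let $c\in L$ be a bounded root of $P(p(x),Y)$. Then each of the intervals
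\[ (c-D/2,\,c)\qquad\text{and}\qquad(c,\,c+D/2) \]
contains a value $F(x,\sigma)$, where $\sigma\in L$ and $Q(x,\sigma)=0$.
\end{proposition}

\begin{proof}
Let $\xi_1,\ldots,\xi_r$ be the zeros of $\Delta$ in $R$. If there are none, take $p=X$ and $Q=S$. Otherwise, fix an integer $m>\deg\Delta$.

For each $i$, let $\Omega_i$ be an algebraic closure of $R((T))$, with its valuation $v$. Let $\Gamma_i\subset\Omega_i$ be the set of all $c\pm T^m$, where $c$ is a root of $P(\xi_i+T,Y)$ with $v(c)\ge0$. By adjoining elements of $R$ to these sets, we arrange that all $\Gamma_i$ have the same cardinality $d\ge1$. Each $\Gamma_i$ is Galois-stable, so $\prod_{\gamma\in\Gamma_i}(Y-\gamma)$ has coefficients in $R[[T]]$. By Lemma \ref{odd}, there is a monic $Q_i\in R[[T^{1/N}]][S]$ of degree $d$ such that $I_{Q_i}$ maps the roots of $Q_i$ onto $\Gamma_i$. In particular, these roots are simple and the map is bijective. We may use the same odd $N$ for all $i$.

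Next, we choose a strictly increasing $p\in R[X]$ such that, for all $i$, the order of $p-\xi_i$ at $x_i:=p^{-1}(\xi_i)$ is divisible by $N$. To do so, start with $p=X$ and, for $i=1,\ldots,r$ in turn, replace $p$ by $p(p^{-1}(\xi_i)+X^N)$. Each step preserves what was achieved before, since orders multiply under composition.

As $N$ is odd, $p(x_i+U)-\xi_i=\tau^N$ for some $\tau\in UR[[U]]$. The substitution $T^{1/N}\mapsto\tau$ makes $R((U))$ a finite extension of $R((T^{1/N}))$, which we embed in $\Omega_i$. Then $Q_i\in R[[U]][S]$. By the Chinese remainder theorem, there is a monic $Q\in R[X][S]$ of degree $d$ with
\[ Q(x_i+U,S)\equiv Q_i\pmod{U^M}\qquad(i=1,\ldots,r), \]
where $M$ is as large as we like. By continuity of roots, we can choose $M$ such that every root $\sigma$ of $Q_i$ has a unique $v$-nearest root $\tilde\sigma$ of $Q(x_i+U,S)$, and
\begin{equation}\label{approx}
v\big(F(x_i+U,\tilde\sigma)-I_{Q_i}(\sigma)\big)>v(T^m).
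\end{equation}

Now let $x_0=x_i$, and let $x$ and $c$ be as in the statement. Order $R((U))$ by giving $U$ the sign of $x-x_0$, and let $\Omega^0\subset\Omega_i$ be a real closure. The real closure $K$ of $R(x)$ in $L$ embeds in $\Omega^0$ by $x\mapsto x_i+U$. Then $T=p(x)-\xi_i$, $c\in K$ and $v(c)\ge0$.

Let $\gamma$ be one of the two elements $c\pm T^m$ of $\Gamma_i$. The root $\sigma$ of $Q_i$ with $I_{Q_i}(\sigma)=\gamma$ is unique, so it is fixed by the conjugation of $\Omega_i$ over $\Omega^0$. The same then holds for $\tilde\sigma$. Being algebraic over $R(x)$, the element $\tilde\sigma\in\Omega^0$ lies in $K$. By \eqref{approx},
\[ F(x,\tilde\sigma)=c\pm T^m(1+\eta) \]
with $\eta$ infinitesimal. Since $m>\deg\Delta$, the quotient $T^m/D$ is infinitesimal too. The two choices of sign give the two required values.
\end{proof}

\begin{remark}\label{homeo}
For such $p$ and $F$, the polynomial map
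\[ \Phi(x,y,z):=\big(p(x),F(x,y),F(x,z)\big) \]
is a bijection of $R^3$. The leading coefficient of $F$ in $S$ is constant, so preimages of bounded sets are bounded. Hence $\Phi$ is a homeomorphism.
\end{remark}

\section{The Pierce-Birkhoff Conjecture up to Homeomorphism for Smooth Affine Threefolds}

We begin with $R^3$. Fix finitely many piecewise polynomial functions, and let $P$ be given by Proposition \ref{curve}. As $P$ is square-free, there is an identity
\[ \Delta=V_0P+V_1\frac{\partial P}{\partial Y}\qquad\text{with }V_0,V_1\in R[X,Y]\text{ and }0\ne\Delta\in R[X]. \]
Let $p$, $Q$, $F$ and $\Phi$ be as in Proposition \ref{guards} and Remark \ref{homeo}. For a function $g$ on $R^3$, we write $\hat g:=g\circ\Phi$.

The next lemma treats the pairs which Proposition \ref{curve} leaves out. It provides an element of the separating ideal which is at least as large as the square of the distance. By Lemma \ref{taylor}~b), this will be enough.

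\begin{lemma}\label{key}
Let $a,b\in L^3$ with $a_1=b_1=x$ and $\sa:=\sep{a}{b}\ne A$. Let $J$ be the closed interval with endpoints $F(x,a_2)$ and $F(x,b_2)$, and let $\delta$ be its length. If $P(p(x),Y)$ has a zero $c\in J$, then there is an $h\in\sa$ with
\[ \delta^2\le[h]:=\max\{|h(a)|,|h(b)|\}. \]
The same holds with $a_3,b_3$ in place of $a_2,b_2$.
\end{lemma}

\begin{proof}
The last sentence follows by symmetry. We regard an element $g\in R[X,Y]$ as the function $g(p(x),\cdot)$ on $J$. Corollary \ref{plane}, applied to $\hat g$, says:
\begin{equation}\label{star}
\text{if $g$ has a zero on $J$, then $\hat g\in\sa$.}
\end{equation}
In particular, $\hat P\in\sa$. Put $G:=V_1P$ and $H:=(\partial V_1/\partial Y-V_0)P$. Then $\hat G,\hat H\in\sa$ and $\partial G/\partial Y=\Delta+H$. Let $D:=|\Delta(p(x))|$.

Suppose for the moment that $\hat\Delta\notin\sa$. Then $\hat\Delta\pm2\hat H\notin\sa$. By \eqref{star}, neither of the functions $\Delta\pm2H$ vanishes on $J$. As $H$ vanishes at $c$, it follows that $|H|<D/2$, and hence $|\partial G/\partial Y|>D/2$, on all of $J$. By the mean value theorem, we have shown that
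\begin{equation}\label{alt}
\hat\Delta\in\sa\qquad\text{or}\qquad\delta D\le[4\hat G].
\end{equation}
If $\delta\le D$, we can therefore take $h=\hat\Delta^2$ or $h=4\hat G$.

From now on, let $\delta>D$. Then \eqref{alt} and convexity give $\hat\Delta^2\in\sa$. By Lemma \ref{convex}~c), applied to the constant multiples of $\hat\Delta^2$, the value $\hat\Delta(x)$ is infinitesimal. Since $\hat\Delta$ is a non-zero element of $R[X]$, it has a root $x_0\in R$ such that $x-x_0$ is infinitesimal. For large $e\in\N$, we have $|x-x_0|^e\le\hat\Delta(x)^2$, and so $(X-x_0)^e\in\sa$. We distinguish two cases.

1. Suppose $x=x_0$. Since $P$ has no non-constant factor in $R[X]$, the polynomial $P(p(x),Y)$ is a non-zero element of $R[Y]$. Hence $c\in R$. Then $h_0:=F(X,Y)-c$ lies in $\sa$, and $\delta\le2[h_0]$. We take $h=4h_0^2$.

2. Suppose $x\ne x_0$. For all $n\in\N$, Lemma \ref{convex}~c) applies to $(X-x_0)^eF(X,Y)^n$. As $c\in J$, it gives
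\[ |x-x_0|^e\,|c|^n<1\qquad(n\in\N). \]
The element $c$ is algebraic over $R(x)$, so it has a Puiseux expansion in $|x-x_0|$. By these inequalities, no negative exponent occurs in it. Thus $c$ is bounded.

Since $\delta>D$, the interval $J$ contains $(c-D/2,c)$ or $(c,c+D/2)$. By Proposition \ref{guards}, and because $F(x,\cdot)$ is increasing, $Q(x,S)$ has a root $\sigma$ in the closed interval $J'$ with endpoints $a_2$ and $b_2$.

We check that the length $\ell$ of $J'$ is bounded. As $x$ is bounded and $Q$ is monic, $|\sigma|<\rho$ for some $\rho\in R$. If $|a_2|$ or $|b_2|$ were at least $\rho+1$, then $Y^2-\rho^2$ would have a zero on $J'$. It would then belong to $\sa$ by Corollary \ref{plane}, contrary to Lemma \ref{convex}~c). So $\ell\le2\rho+2$.

Let $k$ be maximal such that $Q(x,S)$ and its first $k$ derivatives with respect to $S$ all have a zero on $J'$. Such a $k$ exists because $Q$ is monic. Put $h_0:=(\partial^kQ/\partial S^k)(X,Y)$. Then $h_0\in\sa$ by Corollary \ref{plane}. Moreover, $h_0(x,\cdot)$ is monotone on $J'$, so its absolute value is at most $[h_0]$ there. Applying the mean value theorem $k$ times, we get $|Q(x,\cdot)|\le\ell^k[h_0]$ on $J'$. Since $\partial F/\partial S=Q^2$, it follows that
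\[ \delta\le\ell^{2k+1}[h_0]^2. \]
We take $h=(2\rho+2)^{4k+2}h_0^4$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Given finitely many piecewise polynomial functions on $R^3$, there is a polynomial homeomorphism $\Phi\colon R^3\to R^3$ such that, for each of these functions $t$, the composition $t\circ\Phi$ is sup-inf-definable.
\end{theorem}

\begin{proof}
Let $\Phi$ be as above. The function $\hat t$ is piecewise polynomial and agrees with $\hat t_i$ on $\Phi^{-1}(U_i)$. By Theorem \ref{madden}, it suffices to show that
\begin{equation}\label{goal}
\hat t_a-\hat t_b\in\sa:=\sep{a}{b}\qquad\text{for all }a,b\in L^3.
\end{equation}
We may assume $\sa\ne A$. By Remark \ref{points}, there are two cases to consider.

1. Suppose $a_1=b_1$, and put $u:=\Phi(a)$, $w:=\Phi(b)$. By the definition of separating ideals, $g\in\sep{u}{w}$ implies $\hat g\in\sa$. So we are done if Proposition \ref{curve} applies to $u$ and $w$.

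If it does not, then $P(u_1,Y)$ has a zero between $u_2$ and $w_2$ and a zero between $u_3$ and $w_3$. We apply Lemma \ref{key} to the coordinate in which $u$ and $w$ differ most. After interchanging $a$ and $b$ if necessary, we obtain an $h\in\sa$ with
\[ \|u-w\|^2\le|h(a)|<1. \]
By Lemma \ref{chain}, $t_u-t_w$ is a sum of jumps $g$ which have a zero on $[u,w]$. If $g(u)g(w)\le0$, then $\hat g\in\sa$. Otherwise, Lemma \ref{taylor}~b) gives $|\hat g(a)|\le|(\hat kh)(a)|$ for some $k\in A$, and $\hat g\in\sa$ by convexity. This proves \eqref{goal} in the first case.

2. Suppose that some $x_0\in R$ lies between $a_1$ and $b_1$. Then $X-x_0\in\sa$, and so $|a_1-x_0|<1$ and $|b_1-x_0|<1$. Put $a^0:=(x_0,a_2,a_3)$ and $b^0:=(x_0,b_2,b_3)$. Lemma \ref{chain}, Lemma \ref{taylor}~a) and convexity show that $\hat t_a-\hat t_{a^0}$ and $\hat t_b-\hat t_{b^0}$ belong to $\sa$. By the first case, $\hat t_{a^0}-\hat t_{b^0}\in\sep{a^0}{b^0}$.

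It remains to see that $\sep{a^0}{b^0}\subset\sa$. If $g(a^0)\ge0\ge g(b^0)$, then $g(x_0,Y,Z)$ is non-negative at $a$ and non-positive at $b$. So it lies in $\sa$, and it is congruent to $g$ modulo $X-x_0$.
\end{proof}

The Connectedness Conjecture of \cite{LMSS1} asserts that any $\alpha,\beta$ lie in a connected set which avoids the zeros of finitely many given elements outside $\sep{\alpha}{\beta}$. It holds in three variables in the same sense.

\begin{corollary}\label{conn}
Let $g_1,\ldots,g_s\in A$. There is a polynomial homeomorphism $\Phi$ of $R^3$ with the following property. For all $\alpha,\beta\in\Sper{A}$, there is a semialgebraically connected set $C\subset R^3$ such that $\Phi(\alpha),\Phi(\beta)\in\widetilde C$ and no $g_j$ with $g_j\circ\Phi\notin\sep{\alpha}{\beta}$ has a zero on $C$.
\end{corollary}

\begin{proof}
Let $I\subset\{1,\ldots,s\}$ be non-empty, and let $C$ be a semialgebraically connected component of the set where $\prod_{j\in I}g_j\ne0$. The function which equals $\min_{j\in I}|g_j|$ on $C$ and $0$ elsewhere is piecewise polynomial. (The example of \cite{LLR} has a similar shape.) Choose $\Phi$ for these finitely many functions.

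Given $\alpha$ and $\beta$, let $I$ be the set of all $j$ with $\hat g_j\notin\sep{\alpha}{\beta}$. If $I$ is empty, take $C=R^3$. Otherwise, no $\hat g_j$ with $j\in I$ vanishes at $\alpha$, so $\Phi(\alpha)\in\widetilde C$ for one of the components $C$ above. Let $t$ be the corresponding function. If $\Phi(\beta)\notin\widetilde C$, we can take $\hat t_\beta=0$ and $\hat t_\alpha=\pm\hat g_j$ for some $j\in I$. This contradicts \eqref{goal}.
\end{proof}

To pass to other threefolds, we use the following result from Section 3 of \cite{LSS}.

\begin{theorem}{(Lucas, Schaub, Spivakovsky)}\label{lss}
Let $B=\mathcal P(W)$ and $\alpha,\beta\in\Sper{B}$. Suppose that $\p:=\sqrt{\sep{\alpha}{\beta}}$ is proper and that $B_\p$ is regular of dimension at most two. Then $t_\alpha-t_\beta\in\sep{\alpha}{\beta}$ for every piecewise polynomial function $t$ on $W$.
\end{theorem}

Recall from \cite{Mad} that $\p$, if it is proper, is a real prime ideal.

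\begin{theorem}\label{smooth}
Let $W$ be a non-singular three-dimensional affine real algebraic variety over $R$, and let $t$ be a piecewise polynomial function on $W$. Then there are a non-singular affine real algebraic variety $W'$ and a polynomial map $\Psi\colon W'\to W$ which is a homeomorphism, such that $t\circ\Psi$ is sup-inf-definable.
\end{theorem}

\begin{proof}
Let $B:=\mathcal P(W)$, and call a pair $\alpha,\beta\in\Sper{B}$ bad if $t_\alpha-t_\beta\notin\sep{\alpha}{\beta}$. A relation $g\in\sep{\alpha}{\beta}$ is witnessed by finitely many sign conditions at $\alpha$ and $\beta$, so it is open in the product of the constructible topologies. Hence the bad pairs form a compact set. By Theorem \ref{lss}, the separating ideal of a bad pair contains a power of the maximal ideal of a point of $W$. This condition is open as well. So there are points $w_1,\ldots,w_r\in W$, with maximal ideals $\m_1,\ldots,\m_r$, and a number $k\ge1$ such that every bad pair satisfies $\m_i^k\subset\sep{\alpha}{\beta}$ for some $i$. If there are no bad pairs, we take $W'=W$.

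Choose a polynomial map $\pi\colon W\to R^3$ which is \'etale at all $w_i$, for example a generic linear projection. Let $\rho_i\in A$ be the square of the euclidean distance from $\pi(w_i)$. For each jump $g$ of $t$ and each $i$, choose $G_{g,i}\in A$ with
\[ g\equiv G_{g,i}\circ\pi\pmod{\m_i^{2k+1}}. \]
Let $q$ be a column of $n$ generators of $\prod_i\m_i^{2k+1}$, and put $\pi_\lambda:=\pi+\lambda q$ for $\lambda\in R^{3\times n}$. The congruences remain true for $\pi_\lambda$. By the inverse function theorem with parameters, there is a positive $\varepsilon\in R$ such that, for all small $\lambda$ and all $i$, the map $\pi_\lambda$ takes an open semialgebraic neighborhood $O_i$ of $w_i$ homeomorphically onto the ball $\{\rho_i<\varepsilon\}$, and
\begin{equation}\label{error}
|g-G_{g,i}\circ\pi_\lambda|\le\rho_i^k\circ\pi_\lambda\quad\text{on }O_i
\end{equation}
for all jumps $g$. Let $\Phi$ be given by Corollary \ref{conn} for the polynomials $G_{g,i}\pm\rho_i^k$ and $\varepsilon-\rho_i$.

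The map $(w,u,\lambda)\mapsto\pi_\lambda(w)-\Phi(u)$ is a submersion. Indeed, $\pi_\lambda$ is \'etale at the points $w_i$, and $q(w)\ne0$ elsewhere. By Sard's theorem, we can fix a small $\lambda$ such that $0$ is a regular value of $(w,u)\mapsto\pi_\lambda(w)-\Phi(u)$. Then
\[ W':=\{(w,u)\in W\times R^3\mid\pi_\lambda(w)=\Phi(u)\} \]
is non-singular. Since $\Phi$ is a homeomorphism, so is the first projection $\Psi\colon W'\to W$.

Let $\alpha',\beta'\in\Sper{\mathcal P(W')}$ have separating ideal $\sa'$. Let $\alpha,\beta$ be their images in $\Sper{B}$, and let $\alpha'',\beta''$ be their images in $\Sper{A}$ under the second projection. Both $\sep{\alpha}{\beta}$ and $\sep{\alpha''}{\beta''}$ pull back into $\sa'$. By Theorem \ref{madden}, we have to show that $(t_\alpha-t_\beta)\circ\Psi\in\sa'$. So we may assume that $\sa'$ is proper and that the pair $\alpha,\beta$ is bad. Then $\m_i^k\subset\sep{\alpha}{\beta}$ for some $i$. By Lemma \ref{convex}~c), the elements of $\m_i$ are infinitesimal at $\alpha$ and $\beta$. In particular, $\alpha,\beta\in\widetilde O_i$.

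Let $\mathcal G$ be the set of jumps $g$ with $g\circ\Psi\notin\sa'$. For $g\in\mathcal G$, the two polynomials $(G_{g,i}\pm\rho_i^k)\circ\Phi$ pull back to elements congruent to $g\circ\Psi$ modulo $\sa'$. Hence they do not belong to $\sep{\alpha''}{\beta''}$, and by convexity they have the same sign at $\alpha''$. The polynomial $(\varepsilon-\rho_i)\circ\Phi$ exceeds $\varepsilon/2$ at $\alpha''$, so it does not belong to this proper ideal either.

Let $C$ be the set which Corollary \ref{conn} provides for $\alpha''$ and $\beta''$. It follows that $\rho_i<\varepsilon$ on $C$, and that $|G_{g,i}|>\rho_i^k$ on $C$ for all $g\in\mathcal G$. The set $C':=O_i\cap\pi_\lambda^{-1}(C)$ is therefore semialgebraically connected, and $\alpha,\beta\in\widetilde{C'}$. By \eqref{error}, no element of $\mathcal G$ has a zero on $C'$. By Lemma \ref{chain}, $t_\alpha-t_\beta$ is a sum of jumps which are not in $\mathcal G$. Hence $(t_\alpha-t_\beta)\circ\Psi\in\sa'$.
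\end{proof}

\end{document}
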